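\documentclass[envcountsame,runningheads,a4paper]{llncs}
\usepackage{amsmath,amssymb,stmaryrd}
\usepackage[hidelinks]{hyperref}

\newcommand{\sem}[1]{\llbracket #1\rrbracket}
\newcommand{\es}[2]{[#1{\leftarrow}#2]}
\newcommand{\sub}[2]{\{#1{\leftarrow}#2\}}
\newcommand{\plug}[1]{\langle #1\rangle}
\newcommand{\zero}{\mathbf{0}}
\newcommand{\lto}{\multimap}
\newcommand{\der}{\vartriangleright}
\newcommand{\nf}{\mathsf{nf}}
\newcommand{\steps}{\mathsf{steps}}
\newcommand{\size}{\mathsf{size}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\str}{\mathsf{s}}
\newcommand{\Unf}{\mathsf{U}}
\newcommand{\Vnf}{\mathsf{V}}

\title{Weights of Fireballs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
Accattoli and Guerrieri showed that tight multi type derivations measure open
call-by-value evaluation exactly. Derivations, however, are not part of the
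relational model that the types describe. The known formulas that read exact
costs off denotations, which go back to de Carvalho, need a model with
infinitely many type variables and apply only to normal terms.

We remove both hypotheses. For arbitrary terms $t$ and $u$, a formula in their
denotations in Ehrhard's variable-free model gives exactly the least cost of
$t'u'$, where $t'$ and $u'$ range over the terms with sharing that have the
same denotations. For $\beta\eta$-normal terms this is the cost of $tu$ itself.
The result holds for both open and strong evaluation.

The key is a completeness theorem: if all ground instances of a typing are
derivable, then so is the typing, after unfolding the term and contracting
infinite $\eta$-expansions. This holds even though, as we also show, the
denotation of a term does not determine its infinite normal form.
\end{abstract}

\section{Introduction}

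A denotational model identifies a program with its result, so it seems to have
nothing to say about time. Yet a model is compositional: the denotations of a
function and of an argument determine the result of the application, and they
may retain a trace of the work needed to reach it. This paper determines how
much of that work is visible in Ehrhard's relational model~\cite{Ehr12} of the
call-by-value (CbV) $\lambda$-calculus.

\paragraph{Exact bounds for open call-by-value.}
In Open CbV~\cite{AG16}, terms may have free variables and evaluation does not
enter abstractions. Accattoli and Guerrieri~\cite{AG18} study it through
\emph{multi types}, or non-idempotent intersection types. The denotation
$\sem t$ of a term is the set of its derivable typings $\Gamma\vdash M$. The
types are \emph{ground}: they are built from the empty multiset $\zero$, without
type variables. Their main theorem concerns a class of derivations called
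\emph{tight}. If $t$ has an evaluation $d$ to a normal form $p$ in their split
fireball calculus, then $t$ has tight derivations, and each of them, say
$\pi\der\Gamma\vdash t:\zero$, satisfies
\begin{equation}\label{eq:tight}
  |\pi| = |d|+|p| = |d|+|\Gamma|.
\end{equation}
Here $|\pi|$ counts application rules, $|p|$ counts applications outside
abstractions, and $|\Gamma|$ counts arrows. We call $|d|+|p|$ the \emph{cost}
of $t$. The size $|p|$ can thus be read off the model, but the number of steps
$|d|$ can only be read off a derivation.

\paragraph{From derivations to denotations.}
In call-by-name, de Carvalho~\cite{dC18} goes further and computes the cost of
$tu$ from the denotations of $t$ and $u$ alone. Guerrieri~\cite{Gue19} looked
for such a measure for weak CbV evaluation, found an obstruction, and
conjectured that the syntax has to be refined. Accattoli, Guerrieri, and
Leberle~\cite{AGL21} later obtained one for strong CbV, where evaluation enters
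abstractions, in a calculus with explicit substitutions. These exact results
share two hypotheses.
\begin{enumerate}
\item \emph{Type variables}: the model is built on infinitely many type
  variables. The ground model of~\cite{Ehr12,AG18} is not of this kind. It
  identifies $x$ with $\lambda y.xy$, and these two terms have different costs
  in context.
\item \emph{Normality}: $t$ and $u$ are normal, also under abstractions. This
  excludes typical recursive programs, which have no such normal form.
\end{enumerate}
Without the hypotheses, the cost of $tu$ is not a function of $\sem t$ and
$\sem u$, since a term can be slowed down without changing its denotation. What
one can still ask of the model is the \emph{least} cost among all terms with the
given denotations.

\paragraph{Weights of fireballs.}
We give a formula for this least cost. Write $t\simeq t'$ for
$\sem t=\sem{t'}$. Call a typing $S$ with type variables \emph{valid} for $t$ if
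all its ground instances belong to $\sem t$. This is a property of the set
$\sem t$ only. Let $\|S\|$ be the number of arrows in negative position in $S$.
We prove that, for \emph{all} terms $t$ and $u$,
\begin{equation}\label{eq:main}
  \min_{t'\simeq t,\ u'\simeq u}\cost(t'u')
  \;=\; 1+\min_{S,\,T}\ \bigl(\|S\|+\|T\|\bigr),
\end{equation}
where $S$ is valid for $t$, $T$ is valid for $u$, and some instances of $S$ and
$T$ fit the application rule. In more detail, the results are the following.
\begin{enumerate}
\item \emph{Completeness for valid typings} (Thm.~\ref{thm:complete}): a typing
  is valid for $t$ if and only if it is derivable for some $t'\simeq t$, and
  $t'$ can be taken to be an explicit unfolding of $t$.
\item \emph{Exact bounds beyond tightness} (Thm.~\ref{thm:weights}): every
  typing in $\sem t$, tight or not, has a \emph{weight} defined from $\sem t$,
  which is exactly the least size of its derivations among equivalent terms.
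\item \emph{Exact semantic bounds} (Thm.~\ref{thm:main}):
  equation~\eqref{eq:main}, a formula for the number of steps alone, and an
  analogue of~\eqref{eq:main} for strong evaluation. If $t$ and $u$ are
  $\beta\eta$-normal, the minimum is attained by $tu$ itself.
\item \emph{Limits} (Sect.~\ref{sect:limits}): the minimum
  in~\eqref{eq:main} ranges over terms with explicit substitutions. For the
  minimum over plain $\lambda$-terms the formula is in general correct only up
  to a factor~$2$, and we prove that no formula depending only on the pairs
  $(S,T)$ is exact. In this sense the refinement of the syntax that Guerrieri
  expected is necessary.
\end{enumerate}
The difficulty lies in the first point. Different instances of a valid typing
may have unrelated derivations, which visit different parts of an infinite
normal form. Nor can one first recover that normal form from the denotation
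(Prop.~\ref{prop:noninj}).

\paragraph{Related work.}
Besides~\cite{dC18,AGL21}, exact bounds from denotations are given by de
Carvalho, Pagani, and Tortora de Falco~\cite{dCPT11} for linear logic proof
nets, also for reduction outside boxes, and by Accattoli~\cite{Acc24} for
call-by-name. Both works use the two hypotheses above. The
papers~\cite{AGL21,Acc24} also isolate a weaker property that does not need
type substitutions. Bounds from tight derivations have been developed in many
settings, for instance in~\cite{AGK18,KV22,AG22} and, recently, by Barenbaum,
Kesner, and Milicich~\cite{BKM26} for useful CbV. Lancelot, Manzonetto,
McCusker, and Vanoni~\cite{LMMV26} characterise the preorder of a call-by-name
relational model by the number of interactions between a term and its context,
rather than by the number of all $\beta$-steps.

Several of our tools are borrowed. Sections~\ref{sect:types}
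and~\ref{sect:correct} adapt standard arguments, in particular the use of
principal typings in~\cite{dC18,Acc24}. Lemma~\ref{l:digits} reads structure off
the digits of multiplicities, an idea from the work on injectivity by Tortora de
Falco~\cite{TdF03} and de Carvalho~\cite{dC16}. Proposition~\ref{prop:noninj} is
a CbV variant of a counterexample of Blondeau-Patissier and
Clairambault~\cite{BC21}.

\paragraph{Proofs.}
The proofs that are not given in the text are in Appendix~\ref{app}.

\section{Fireballs Unpacked: One Call at a Time}\label{sect:calculus}

This section fixes the calculus and the quantities to be measured. The calculus,
in Fig.~\ref{fig:calculus}, differs from the split fireball calculus in two
ways. Terms may contain explicit substitutions $t\es xu$, which bind $x$ in $t$,
as in~\cite{AP12}. Moreover, inert terms move to the environment one application
at a time, in the spirit of~\cite{ACGS19}. A term without explicit substitutions
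is \emph{pure}. Neither change affects the measures of pure terms
(Cor.~\ref{cor:conservative}).

\begin{figure}[t]
\[
\begin{array}{r@{\quad}rcl}
\textsc{Terms} & t,u,s &::=& v \mid tu \mid t\es xu\\
\textsc{Values} & v &::=& x \mid \lambda x.t\\
\textsc{Evaluation contexts} & C &::=& \plug{\cdot} \mid tC \mid Cv \mid t\es xC\\
\textsc{Environments} & E &::=& \epsilon \mid \es a{xv}:E\\
\textsc{Programs} & p &::=& (t,E)
\end{array}
\]
\[
\begin{array}{rll}
(C\plug{(\lambda x.t)v},E) &\to_\beta& (C\plug{t\sub xv},E)\\
(C\plug{t\es xv},E) &\to_{\mathsf{let}}& (C\plug{t\sub xv},E)\\
(C\plug{xv},E) &\to_{\mathsf{call}}& (C\plug a,\es a{xv}:E)
   \qquad\text{($a$ a fresh variable)}
\end{array}
\]
\caption{The calculus.}\label{fig:calculus}
\end{figure}

\paragraph{Blocks.}
A term that is not a value can be written in exactly one way as $C\plug{vv'}$ or
$C\plug{t\es xv}$. So evaluation is deterministic, up to the choice of fresh
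variables, and the normal programs are those of the form $(v,E)$. We read a
program as a term, with the most recent entry of the environment innermost. A
normal program then becomes a \emph{block}
\begin{equation}\label{eq:block}
  q = v_0\es{a_1}{x_1v_1}\cdots\es{a_n}{x_nv_n}.
\end{equation}
The entries $\es{a_j}{x_jv_j}$ are its \emph{calls}, with \emph{head} $x_j$ and
\emph{result} $a_j$. The positions of $v_0,\dots,v_n$ are its \emph{slots}, and
that of $v_0$ is the \emph{main} slot.

\paragraph{Measures.}
If $(t,\epsilon)$ evaluates to the block~\eqref{eq:block}, we say that $t$
\emph{terminates} and write $\nf(t)=q$. We let $\steps(t)$ be the number of
$\beta$-steps performed, and set
\[
  \size(t):=n,\qquad \cost(t):=\steps(t)+\size(t).
\]
All three are $\infty$ if $t$ does not terminate. A block, read as a term,
evaluates to itself without $\beta$-steps.

\emph{Strong} evaluation iterates this process under abstractions, as in
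Gr\'egoire and Leroy~\cite{GL02}. For $f\in\{\steps,\size,\cost\}$ put
\[
  f^\str(t):=f(t)+\sum\nolimits_{\text{slots }\lambda y.s\text{ of }\nf(t)} f^\str(s)
\]
if this recursion ends and meets only terminating terms, and
$f^\str(t):=\infty$ otherwise.

\begin{example}
The term $(\lambda z.zz)(xy)$ evaluates to $b\es b{aa}\es a{xy}$ by a call step,
a $\beta$-step, and another call step. Its size is $2$ and its cost is $3$.
\end{example}

\paragraph{Reduced terms.}
We define inductively that $t$ is \emph{reduced} if $\steps(t)=0$ and, for every
slot $\lambda y.s$ of $\nf(t)$, the body $s$ is reduced and $\nf(s)$ is not of
the form $a\es a{xy}$ with $x\neq y$.

Every pure $\beta\eta$-normal term $t$ is reduced, by induction on $t$. Indeed,
its evaluation consists of call steps, the abstractions in its slots are
subterms of $t$, and a pure $\beta$-normal $s$ has $\nf(s)=a\es a{xy}$ only if
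$s=xy$.

\section{Multi Types for Blocks}\label{sect:types}

We use the type system of~\cite{Ehr12,AG18}. We allow type variables $X,Y,Z$ in
derivations, but they will not belong to the model.
\[
  \textsc{Linear types}\quad L::=X\mid M\lto N
  \qquad
  \textsc{Multi types}\quad M,N::=[L_1,\dots,L_n]
\]
Multi types are finite multisets, with sum $\uplus$ and empty multiset $\zero$.
A type context $\Gamma$ maps variables to multi types, almost all of them to
$\zero$. The rules are in Fig.~\ref{fig:types}. A \emph{typing} is a pair
$S=(\Gamma\vdash M)$, and $\pi\der t:S$ means that $\pi$ derives
$\Gamma\vdash t:M$. Contexts and typings are summed componentwise. The
\emph{size} $|\pi|$ is the number of rules $@$ in $\pi$.

\begin{figure}[t]
\[
\frac{}{x:M\vdash x:M}\;\mathsf{ax}
\qquad\quad
\frac{(\Gamma_i,\,y:M_i\vdash t:N_i)_{1\le i\le r}\qquad r\ge0}
     {\biguplus_i\Gamma_i\vdash\lambda y.t:[M_i\lto N_i]_{1\le i\le r}}\;\lambda
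\]
\[
\frac{\Gamma\vdash t:[M\lto N]\qquad\Delta\vdash u:M}
     {\Gamma\uplus\Delta\vdash tu:N}\;@
\qquad\quad
\frac{\Gamma,\,x:M\vdash t:N\qquad\Delta\vdash u:M}
     {\Gamma\uplus\Delta\vdash t\es xu:N}\;\mathsf{es}
\]
\caption{The multi type system.}\label{fig:types}
\end{figure}

\paragraph{The model.}
A \emph{substitution} $\sigma$ maps type variables to \emph{multi} types. It
replaces each occurrence of $X$ in a multiset by all the elements of
$\sigma(X)$. It sends derivations to derivations of the same size. A typing is
\emph{ground} if it has no type variables, and
\[
  \sem t:=\{S\text{ ground}\mid \pi\der t:S\text{ for some }\pi\}.
\]
Substituting $\zero$ for all variables makes any derivation ground, so on pure
terms this is the model of~\cite{Ehr12,AG18}. The relation $\simeq$ is a
congruence.

\paragraph{Polarities.}
In $\Gamma\vdash M$, the type $M$ is \emph{positive} and the types $\Gamma(x)$
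are \emph{negative}. The elements of a multiset have the polarity of the
multiset. In $M\lto N$, the type $N$ has the polarity of the arrow and $M$ has
the opposite one. We write $|S|$ for the number of arrows of $S$ and $\|S\|$ for
the number of negative arrows. The \emph{tight} typings of~\cite{AG18} are the
ground typings in which every positive multi type is $\zero$. At the other
extreme, a typing is \emph{shrinking}~\cite{AGK18,AGL21} if no positive multi
type is $\zero$.

\paragraph{Assembling typings.}
Given typings $T_1,\dots,T_r$, let $\lambda y.(T_1,\dots,T_r)$ be the typing
that rule $\lambda$ produces from them. Given the block~\eqref{eq:block} and
typings $S_j=(\Gamma_j\vdash M_j)$ for its slots, let
$q(S_0,\dots,S_n):=(\Delta_n\vdash M_0)$, where
\[
  \Delta_0:=\Gamma_0,\qquad
  \Delta_j:=(\Delta_{j-1}\setminus a_j)\uplus\Gamma_j\uplus
            \bigl(x_j:[M_j\lto\Delta_{j-1}(a_j)]\bigr),
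\]
and $\Delta\setminus a$ is $\Delta$ with $a$ mapped to $\zero$. No compatibility
between the $S_j$ is needed. Both operations commute with substitutions, and
\begin{equation}\label{eq:count}
\begin{aligned}
 |q(S_0,\dots,S_n)| &= n+\textstyle\sum_j|S_j|, &\quad
 |\lambda y.(T_1,\dots,T_r)| &= r+\textstyle\sum_i|T_i|,\\
 \|q(S_0,\dots,S_n)\| &= n+\textstyle\sum_j\|S_j\|, &
 \|\lambda y.(T_1,\dots,T_r)\| &= \textstyle\sum_i\|T_i\|.
\end{aligned}
\end{equation}
The positive multi types of $q(S_0,\dots,S_n)$ are those of the $S_j$. Those of
$\lambda y.(T_1,\dots,T_r)$ are its right-hand type and those of the $T_i$.

The next statement packages quantitative subject reduction and expansion.

\begin{proposition}[Decomposition]\label{prop:dec}
Every typable term terminates. If $\nf(t)$ is the block~\eqref{eq:block}, then
$t$ has a derivation of $S$ of size $m$ if and only if there are
$\pi_j\der v_j:S_j$ with $S=q(S_0,\dots,S_n)$ and $m=\cost(t)+\sum_j|\pi_j|$.
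\end{proposition}

In particular $t\simeq\nf(t)$. Here and below, $\min\emptyset=\infty$.

\begin{proposition}[Minimal derivations]\label{prop:min}
As $\pi\der t:S$ ranges over the derivations for $t$, we have
$\cost(t)=\min|\pi|$ and $\size(t)=\min\|S\|$. If $S$ is required to be
shrinking, the two minima are $\cost^\str(t)$ and $\size^\str(t)$.
\end{proposition}

Substituting $\zero$ for the variables does not change $\|S\|$, so $\size(t)$
depends only on $\sem t$.

\begin{corollary}[Conservativity]\label{cor:conservative}
A pure term $t$ terminates if and only if it has an evaluation $d$ to a normal
form $p$ in the split fireball calculus. In that case $\steps(t)=|d|$ and
$\size(t)=|p|$.
\end{corollary}

\section{Correctness}\label{sect:correct}

We now attach a number to each typing, using only the denotation, and show that
no derivation can be smaller than that number.

\paragraph{Valid typings and weights.}
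Let $D$ be a set of ground typings. A typing $S$ is \emph{valid in} $D$ if all
its ground instances $S\sigma$ belong to $D$. Instances of valid typings are
valid. The \emph{weight} of a valid typing is
\[
  w_D(S):=\min\{\,\|S'\| \mid S'\text{ is valid in }D
                 \text{ and }S\text{ is an instance of }S'\,\}.
\]
When $D=\sem t$ we say \emph{valid for $t$} and write $w_t$. Enlarging $D$
preserves validity and can only lower weights. Intuitively, a negative arrow is
a call. It need not be paid for if it lies in a part of the typing that can be
replaced by a variable, because the term merely passes that part along.

\begin{theorem}[Correctness]\label{thm:correct}
If $\pi\der t:S$, then $S$ is an instance of a typing $S'$ that is derivable for
$t$ and has $\|S'\|\le|\pi|$. Hence $S$ is valid for $t$ and $w_t(S)\le|\pi|$.
\end{theorem}

\begin{example}[Weights versus sizes of types]
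Let $I:=\lambda x.x$ and $t_n:=\lambda x.xx\cdots x$, with $n$ occurrences of $x$
in the body. Then $\cost(t_nI)=n$. In a derivation for $t_nI$, each occurrence
but the last has type $[M\lto M]$, where $M$ is the type of the next one. So the
type of $I$ has at least $2^{n-1}-1$ arrows. Its weight is $0$, however, since
it is an instance of $[[X_1]\lto[X_1],\dots,[X_r]\lto[X_r]]$ for some $r$.
\end{example}

\section{Completeness}\label{sect:complete}

This section proves the converse: a valid typing $S$ has a derivation of size at
most $\|S\|$, for a suitable equivalent term. The term has to change, since
$x:[X]\vdash[X]$ is valid but not derivable for $\lambda y.xy$.

\paragraph{Copies.}
We relate values and variables by setting $v\approx_0x$ always and, with $y$
fresh,
\[
  v\approx_{\ell+1}x \quad\text{iff}\quad
  \nf(vy)=v_0\es a{xv_1}\text{ with }v_0\approx_\ell a\text{ and }v_1\approx_\ell y.
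\]
These relations decrease with $\ell$, and for $\ell\ge1$ the value $v$
determines $x$. If $v\approx_\ell x$ for all $\ell$, then $v$ is a \emph{copy}
of $x$. In that case $v_0$ and $v_1$ are copies of $a$ and $y$. Every variable
is a copy of itself. Copies are the possibly infinite CbV $\eta$-expansions of
variables; compare Lassen~\cite{Las05}.

\paragraph{Unfoldings.}
The $k$-th \emph{unfolding} $\Unf_k(t)$ evaluates $t$ under $k$ abstractions and
contracts the copies that it meets. If $t$ does not terminate, then
$\Unf_k(t):=t$. Otherwise $\Unf_k(t)$ is $\nf(t)$ with the value $v$ of each
slot replaced by
\[
  \Vnf_k(v):=\begin{cases}
    x & \text{if $v$ is a copy of $x$,}\\
    v & \text{if $v$ is not a copy and $k=0$,}\\
    \lambda y.\Unf_{k-1}(s) & \text{if $v=\lambda y.s$ is not a copy and $k>0$.}
  \end{cases}
\]
We do not claim that unfoldings are computable.

\begin{lemma}[Unfoldings preserve denotations]\label{l:unfold}
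If $v$ is a copy of $x$ then $v\simeq x$. Moreover, $\Unf_k(t)\simeq t$ for all
$t$ and $k$.
\end{lemma}

\paragraph{Explorations.}
To compare the instances of a typing we need objects that are more flexible than
derivations. A value $v$ is a \emph{relay} if, for fresh $y$, the term $vy$
terminates and every head in $\nf(vy)$ is a free variable of $v$. These heads,
with their multiplicities, are the \emph{targets} of $v$. Thus $v\approx_1x$
says that $v$ is a relay whose multiset of targets is $[x]$.

An \emph{exploration} of a terminating term $t$ consists of the block $q=\nf(t)$
and, for each slot $v_j$ of $q$, of
\begin{itemize}
\item a finite family of \emph{visits}, each of which is, inductively, an
  exploration of $v_jy$ for a fresh \emph{parameter} $y$;
\item a finite multiset $A$ of type variables, its \emph{tokens}, which must be
  empty unless $v_j$ is a relay.
\end{itemize}
The typing of the slot is
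\[
  S_j:=\lambda y.(T_1,\dots,T_r)\ \uplus\
       \bigl(\textstyle\biguplus_{z}(z:A)\vdash A\bigr),
\]
where the $T_i$ are the typings of its visits and $z$ ranges over its targets,
if any. We say that each target \emph{receives} the tokens. The typing of the
exploration is $q(S_0,\dots,S_n)$.

An exploration is therefore a finite tree of blocks, and we identify a visit
with its first block. All visits of a slot are the same block up to renaming. We
choose the parameters and results in the tree pairwise distinct, and call them,
together with the free variables of $t$, \emph{names}. Unrolling the definition
gives a bijection between the parts of an exploration and the occurrences of
multi types and arrows in its typing:
\begin{center}
\begin{tabular}{l@{\quad}l@{\quad}l}
\textsc{Part} & \textsc{Occurrence} & \textsc{Made of}\\\hline
slot  & positive multi type & its tokens and its visits\\
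name  & negative multi type & the tokens it receives and the calls it heads\\
visit & positive arrow      & its parameter $\lto$ its main slot\\
call  & negative arrow      & its slot $\lto$ its result
\end{tabular}
\end{center}
The typing records the head of each call, but not the block that contains it.
This is the information that we have to recover.

An exploration has \emph{rank} $\ell$ if every slot carrying a token holds a
value $v$ with $v\approx_\ell x$ for some $x$. Every exploration has rank $0$.
It has \emph{infinite rank} if it has all ranks, that is, if only copies carry
tokens.

\begin{lemma}[Ground explorations]\label{l:ground}
$\sem t$ is the set of the typings of the explorations of $t$ without tokens.
\end{lemma}

\paragraph{From validity to explorations.}
A typing is \emph{separated} if each of its multi types that has a variable as
an element is a singleton. For such a typing a single instance suffices. We
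replace the $i$-th variable by $\kappa^i$ arrows $\zero\lto\zero$, and read in
base $\kappa$ which slots are responsible for the calls on each name.

\begin{lemma}[Reading the digits]\label{l:digits}
Every separated typing that is valid for $t$ is the typing of an exploration
of $t$.
\end{lemma}

The next lemma removes separation and gains one rank at the same time. Given any
typing $S$, let $r:=\|S\|+2$, and let $\widehat S$ be the instance of $S$ under
\[
  X\ \mapsto\ \bigl[\,[Y_{X,1}]\lto[Z_{X,1}],\ \dots,\ [Y_{X,r}]\lto[Z_{X,r}]\,\bigr],
\]
where all the $Y_{X,i}$ and $Z_{X,i}$ are distinct. The typing $\widehat S$ is
separated. Let $\#^+S$ and $\#^-S$ be the numbers of positive and of negative
occurrences of variables in $S$.

\begin{lemma}[Gaining a rank]\label{l:gain}
Let $\widehat S$ be the typing of an exploration of $t$ of rank $\ell$. Then
$\#^+S\le\#^-S$. If $\#^+S=\#^-S$, then $S$ is the typing of an exploration of
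$t$ of rank $\ell+1$.
\end{lemma}

Valid typings turn out to satisfy $\#^+S=\#^-S$, so the two lemmas give
explorations of every finite rank. A finiteness argument then gives the
following.

\begin{proposition}[Infinite rank]\label{prop:rank}
Every typing that is valid for $t$ is the typing of an exploration of $t$ of
infinite rank.
\end{proposition}

Once copies are contracted to variables, such an exploration is a derivation.

\begin{theorem}[Completeness]\label{thm:complete}
Let $S$ be valid for $t$ and let $k\ge|S|$. Then there is $\pi\der\Unf_k(t):S$
with $|\pi|\le\|S\|$ and with as many rules $\mathsf{es}$ as rules $@$. If $t$
is reduced, there is also $\pi\der t:S$ with $|\pi|\le\|S\|$.
\end{theorem}

In particular, for a reduced term the valid typings are exactly the derivable
ones. Its ground denotation thus determines its denotation in the model with
type variables.

\section{Weights and Exact Semantic Bounds}\label{sect:exact}

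We now combine correctness and completeness, first for one typing and then for
the evaluation of an application.

\begin{theorem}[Weights are exact]\label{thm:weights}
Let $t$ be a term and $S$ a typing.
\begin{enumerate}
\item \emph{Lower bound}: if $\sem{t'}\subseteq\sem t$ and $\pi\der t':S$, then
  $S$ is valid for $t$ and $|\pi|\ge w_t(S)$.
\item \emph{Attainment}: if $S$ is valid for $t$ and $k\ge|S|$, then $\Unf_k(t)$
  has a derivation of $S$ of size $w_t(S)$. So does $t$, if it is reduced.
\end{enumerate}
\end{theorem}

A tight typing $S\in\sem t$ has weight $|S|=\size(t)$, as the proof of
Cor.~\ref{cor:conservative} shows when applied to $\Unf_k(t)$. This is the case
covered by~\eqref{eq:tight}. It is not enough to measure $tu$, because there the
typing of $t$ is never tight.

\paragraph{The semantic measure.}
Two typings $S=(\Gamma\vdash[M\lto N])$ and $T=(\Delta\vdash M)$ are
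\emph{composable}, with composite $S\cdot T:=(\Gamma\uplus\Delta\vdash N)$. For
sets $D$ and $D'$ of ground typings, define
\[
  \mu(D,D'):=1+\min\bigl(w_D(S)+w_{D'}(T)\bigr),
  \qquad
  \nu(D,D'):=\min\|S\cdot T\|,
\]
where $(S,T)$ ranges over the composable pairs with $S$ valid in $D$ and $T$
valid in $D'$. By the definition of weights, $\mu(\sem t,\sem u)$ is the
right-hand side of~\eqref{eq:main}. Define $\mu^\str$ and $\nu^\str$ in the same
way, using only the pairs whose composite is shrinking.

\begin{theorem}[Exact semantic bounds]\label{thm:main}
Let $t$ and $u$ be arbitrary terms, $\mu:=\mu(\sem t,\sem u)$, and
$\nu:=\nu(\sem t,\sem u)$.
\begin{enumerate}
\item \emph{Lower bounds}: if $\sem{t'}\subseteq\sem t$ and
  $\sem{u'}\subseteq\sem u$, then $\cost(t'u')\ge\mu$ and $\size(t'u')\ge\nu$.
\item \emph{Attainment}: both are equalities for $t'=\Unf_k(t)$ and
  $u'=\Unf_k(u)$, for all sufficiently large $k$.
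\item \emph{Reduced terms}: if $t$ and $u$ are reduced, then $\cost(tu)=\mu$ and
  $\size(tu)=\nu$.
\end{enumerate}
The same three statements hold for $\cost^\str$, $\size^\str$, $\mu^\str$, and
$\nu^\str$. Finally, if $tu$ terminates, then
\[
  \min\{\steps(t'u')\mid t'\simeq t,\ u'\simeq u\}=\mu-\nu .
\]
\end{theorem}

Points 1 and 2 give~\eqref{eq:main}. Point 3 and Cor.~\ref{cor:conservative}
give the following statement, which is about the calculus and the model
of~\cite{AG18} exactly as they are defined there.

\begin{corollary}[Counting fireball steps in the model]
Let $t$ and $u$ be pure $\beta\eta$-normal terms, possibly open. Then $tu$
terminates in the split fireball calculus if and only if $\mu(\sem t,\sem u)$ is
finite. In that case it takes exactly
$\mu(\sem t,\sem u)-\nu(\sem t,\sem u)$ steps.
\end{corollary}

Theorem~\ref{thm:weights} also shows that no transformation preserving the
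denotation can lower the cost of a reduced term, wherever the term is used.

\begin{corollary}[Reduced terms are optimal]\label{cor:optimal}
Let $t$ be reduced and $\sem{t'}\subseteq\sem t$. For every context $H$, with
the hole anywhere, $\cost(H\plug t)\le\cost(H\plug{t'})$ and
$\cost^\str(H\plug t)\le\cost^\str(H\plug{t'})$.
\end{corollary}

\begin{remark}[On a second reading: the model with type variables]
Normality can also be removed in the finer model that interprets a term by all
its derivable typings, which is the kind of model used in~\cite{AGL21}. Read
\emph{derivable} for \emph{valid}, read \emph{variable} for \emph{copy} in the
definition of $\Vnf_k$, and drop the condition on $\nf(s)$ from the definition
of reduced terms. Theorem~\ref{thm:correct} is unchanged.
Theorem~\ref{thm:complete} becomes a direct induction on $|S|$ using
Prop.~\ref{prop:dec} and~\eqref{eq:count}: variable slots are typed by axioms,
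and the premises for the other slots have fewer arrows. The proofs of
Thms.~\ref{thm:weights} and~\ref{thm:main}, points 1--3, then apply unchanged.
\end{remark}

\section{The Limits of Fireballs}\label{sect:limits}

Theorem~\ref{thm:main} involves $\eta$, substitutions on types, and explicit
substitutions on terms. We show that each of them is needed. Let
$K:=\lambda z.I$ and
\[
\begin{aligned}
  t&:=\lambda f.fKI, &\qquad u_1&:=\lambda x.\lambda y.xy,\\
  u_2&:=\lambda x.\lambda y.xI, & u_3&:=\lambda x.\bigl((\lambda y.a)\es a{xI}\bigr).
\end{aligned}
\]
All these terms except $u_1$ are reduced. Direct evaluation gives $\cost(tI)=3$
and $\cost(tu_i)=4$ for $i=1,2,3$.

\begin{proposition}[Sharpness]\label{prop:sharp}
\begin{enumerate}
\item \emph{$\beta$-normality is not enough}: $I\simeq u_1$. So the cost of an
  application of $\beta$-normal terms is not a function of their denotations.
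\item \emph{Composable pairs are not enough}: $(t,I)$ and $(t,u_2)$ have the
  same composable pairs of valid typings, but different costs.
\item \emph{Pure terms are not enough}: $(t,u_2)$ and $(t,u_3)$ have the same
  pairs of valid typings with composable instances. Yet the least cost over
  pure equivalent terms is $4$ for the first and $5$ for the second.
\end{enumerate}
\end{proposition}

The loss in the last point is at most a factor $2$.

\begin{proposition}[Pure terms]\label{prop:pure}
For all terms $t$ and $u$ there are pure $t'\simeq t$ and $u'\simeq u$ with
$\cost(t'u')\le2\mu(\sem t,\sem u)-1$.
\end{proposition}

\paragraph{Denotations do not determine normal forms.}
One might hope to prove Thm.~\ref{thm:main} by reconstructing the infinite
$\beta\eta$-normal form of $t$ from $\sem t$. This is impossible. Let
$\Omega:=(\lambda z.zz)(\lambda z.zz)$, $\bot:=\lambda z.\Omega$, and
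\[
\begin{aligned}
  W&:=\lambda w.\bigl(\bot\es a{x(\lambda z.ww)}\es b{x(\lambda z.ww)}\bigr),
     &\quad F&:=\lambda z.WW,\\
  W'&:=\lambda w.\bigl(\bot\es a{x(\lambda z.ww)}\es b{x\bot}\bigr),
     & G&:=\lambda z.W'W'.
\end{aligned}
\]
Then $\nf(WW)=\bot\es a{xF}\es b{xF}$ unfolds to a full binary tree, whereas
$\nf(W'W')=\bot\es a{xG}\es b{x\bot}$ unfolds to a tree with one infinite
branch.

\begin{proposition}[Non-injectivity]\label{prop:noninj}
$WW\simeq W'W'$, although $F\not\simeq\bot$.
\end{proposition}

Accattoli, Lancelot, and Faggian~\cite{ALF23} note the lack of a presentation of
the equational theory of Ehrhard's model as a normal form bisimilarity. The
proposition rules out any presentation that matches the calls of two normal
forms and requires their arguments to be related. Adding type variables does not
help, since no slot in these two trees holds a variable.

\section{Conclusions}

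The exact bounds of Accattoli and Guerrieri lift from tight derivations to the
relational model, with no change to the model and no hypothesis on the terms.
\begin{enumerate}
\item The ground denotation of a term determines which typings with variables
  are derivable for equivalent terms, and the least size of their derivations.
\item The ground denotations of $t$ and $u$ give, by an explicit formula, the
  least cost of applying a term equivalent to $t$ to one equivalent to $u$, for
  open and for strong evaluation. Unfoldings attain this cost, and so do
  $\beta\eta$-normal terms.
\item Exactness for all terms requires sharing under abstractions. For the
  optimum over pure terms we have only an estimate within a factor $2$, and an
  exact formula would have to use more of the denotations than the pairs of
  typings in~\eqref{eq:main}.
\end{enumerate}

\appendix
\section{Technical Appendix}\label{app}

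\subsection{Proofs of Sect.~\ref{sect:types}}

\begin{proof}[of Prop.~\ref{prop:dec}, Decomposition]
By rules $\mathsf{ax}$ and $\lambda$, a value has a derivation of type
$M\uplus N$ if and only if it has derivations of types $M$ and $N$. The contexts
add up, and so do the numbers of rules $@$ and of rules $\mathsf{es}$. The only
derivation of type $\zero$ for a value has an empty context and no such rules.

An induction on $t$ then gives the substitution and anti-substitution lemmas
of~\cite[Sects.~6 and~7]{AG18} in the following form. The judgement
$\Gamma\vdash t\sub xv:M$ has a derivation with $i$ rules $@$ and $j$ rules
$\mathsf{es}$ if and only if there are derivations of $\Gamma_1,x:N\vdash t:M$
and $\Gamma_2\vdash v:N$, with $\Gamma=\Gamma_1\uplus\Gamma_2$, that have $i$ and
$j$ such rules in total. At each rule of $t$, including $\mathsf{es}$, one
splits the derivation of $v$ among the premises, or merges the derivations
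obtained from them.

In a derivation for a program $(C\plug u,E)$, the subterm $u$ is typed by
exactly one subderivation, and $C$ binds no variable around its hole. So
$\beta$-steps and $\mathsf{let}$-steps preserve typings in both directions. A
$\beta$-step removes exactly one rule $@$, and a $\mathsf{let}$-step exactly one
rule $\mathsf{es}$. For a call step, replace the subderivation of
$\Delta\vdash xv:N$ by the axiom $a:N\vdash a:N$, and use that subderivation as
the right premise of a rule $\mathsf{es}$ for the new entry. This preserves the
typing and the size, and it can be reversed because $a$ is fresh.

Each step decreases the number of rules $@$ and $\mathsf{es}$ in the
subderivation for the first component of the program. So typable terms
terminate. Moreover, $t$ has a derivation of $S$ of size $m$ if and only if
$q=\nf(t)$ has one of size $m-\steps(t)$. A derivation for $q$ consists of
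arbitrary derivations $\pi_j\der v_j:S_j$ and, for each call, of one axiom, one
rule $@$, and one rule $\mathsf{es}$, all determined by the $S_j$. Its typing is
$q(S_0,\dots,S_n)$ and its size is $n+\sum_j|\pi_j|$. \qed
\end{proof}

\begin{proof}[of Prop.~\ref{prop:min}, Minimal derivations]
Proposition~\ref{prop:dec} and~\eqref{eq:count} give $|\pi|\ge\cost(t)$ and
$\|S\|\ge\size(t)$. If $t$ terminates, typing every slot with $\zero$ gives
equalities.

Now let $S$ be shrinking. We show by induction on $|S|$ that strong evaluation
ends, with $\cost^\str(t)\le|\pi|$ and $\size^\str(t)\le\|S\|$. Take
$\pi_j\der v_j:S_j$ as in Prop.~\ref{prop:dec}. Each $S_j$ is shrinking. If
$v_j=\lambda y.s$, its type is not $\zero$, so $\pi_j$ has a premise
$\pi'\der s:T$. Here $T$ is shrinking, $|T|<|S|$, $|\pi'|\le|\pi_j|$, and
$\|T\|\le\|S_j\|$. Apply the induction hypothesis to $\pi'$ and sum over $j$.

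Conversely, if strong evaluation ends, build a derivation by following its
recursion. Type a variable slot by $x:[X]\vdash x:[X]$. Type a slot
$\lambda y.s$ by a rule $\lambda$ whose only premise is the derivation built for
$s$. By Prop.~\ref{prop:dec} and~\eqref{eq:count}, the resulting typing is
shrinking and both inequalities are equalities. \qed
\end{proof}

\begin{proof}[of Cor.~\ref{cor:conservative}, Conservativity]
In both calculi termination is equivalent to $\sem t\ne\emptyset$, by
Prop.~\ref{prop:min} and by adequacy~\cite[Sect.~7]{AG18}. In that case, tight
completeness~\cite[Sect.~8]{AG18} gives $\pi\der t:S$ with $S$ tight,
$|\pi|=|d|+|p|$, and $|S|=|p|$. All positive multi types of $S$ are $\zero$, so
in Prop.~\ref{prop:dec} every slot has type $\zero$. Hence $|\pi_j|=|S_j|=0$ for
all $j$, which gives $|\pi|=\cost(t)$ and $|S|=\size(t)$. \qed
\end{proof}

\subsection{Proofs of Sect.~\ref{sect:correct}}

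\begin{proof}[of Thm.~\ref{thm:correct}, Correctness]
By induction on $|S|$. Take $\pi_j\der v_j:S_j$ as in Prop.~\ref{prop:dec}. For
each $j$ we find a typing $S_j'$ that is derivable for $v_j$, has $S_j$ as an
instance, and satisfies $\|S_j'\|\le|\pi_j|$.
\begin{itemize}
\item If $v_j=x$, then $S_j=(x:M\vdash M)$. Take $S_j':=(x:[X]\vdash[X])$.
\item If $v_j=\lambda y.s$, then $S_j=\lambda y.(T_1,\dots,T_r)$ with
  $|T_i|<|S|$. The induction hypothesis, applied to the premises of $\pi_j$,
  gives typings $T_i'$. Take $S_j':=\lambda y.(T_1',\dots,T_r')$.
\end{itemize}
We choose disjoint sets of type variables for all these pieces, so that their
substitutions can be combined. Then $S$ is an instance of
$S':=q(S_0',\dots,S_n')$, which is derivable for $t$ by Prop.~\ref{prop:dec}.
By~\eqref{eq:count}, $\|S'\|\le n+\sum_j|\pi_j|\le|\pi|$. Finally, derivable
typings are valid because substitutions preserve derivations. \qed
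\end{proof}

\subsection{Proofs of Sect.~\ref{sect:complete}}

For every value $v$ and fresh $y$ we have
\begin{equation}\label{eq:eta}
  \sem v=\{\lambda y.(T_1,\dots,T_r)\mid r\ge0,\ T_1,\dots,T_r\in\sem{vy}\}.
\end{equation}
For $v=\lambda y.s$ this is rule $\lambda$, since $vy\simeq s$. For a variable
it holds because a ground multi type contains only arrows.

\begin{proof}[of Lemma~\ref{l:unfold}, Unfoldings preserve denotations]
We show by induction on $|S|$, for all copies at once, that $S\in\sem v$ if and
only if $S\in\sem x$. The blocks $q=\nf(vy)=v_0\es a{xv_1}$ and
$\nf(xy)=a\es a{xy}$ induce the same operation $q(-,-)$ on typings.
By~\eqref{eq:eta} and Prop.~\ref{prop:dec}, $S\in\sem v$ if and only if
\[
  S=\lambda y.\bigl(q(S_{0,1},S_{1,1}),\dots,q(S_{0,r},S_{1,r})\bigr)
\]
with $S_{0,i}\in\sem{v_0}$ and $S_{1,i}\in\sem{v_1}$. Likewise, $S\in\sem x$ if
and only if this holds with $S_{0,i}\in\sem a$ and $S_{1,i}\in\sem y$. These
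typings have fewer arrows than $S$, and $v_0$ and $v_1$ are copies of $a$ and
$y$. So the induction hypothesis applies.

The second claim follows by induction on $k$, because $t\simeq\nf(t)$ and
$\simeq$ is a congruence. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:ground}, Ground explorations]
If $t$ does not terminate, both sets are empty. Otherwise, by
Prop.~\ref{prop:dec} and~\eqref{eq:eta}, $S\in\sem t$ if and only if
$S=q(S_0,\dots,S_n)$, where each $S_j$ is of the form
$\lambda y.(T_1,\dots,T_r)$ with $T_i\in\sem{v_jy}$. This is the clause defining
explorations without tokens. Since $|T_i|<|S|$, induction on $|S|$ concludes.
\qed
\end{proof}

\paragraph{Old and new parts.}
The next two proofs consider an exploration whose typing is an instance
$S\sigma$. Fix a bijection between its parts and the occurrences in $S\sigma$,
as in the table of Sect.~\ref{sect:complete}. A part is \emph{old} if it
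corresponds to a multi type or an arrow coming from $S$. It is \emph{new} if it
corresponds to an arrow inserted by $\sigma$, or to a multi type inside such an
arrow. The parameter and the main slot of a visit are new exactly when the visit
is. The slot and the result of a call are new exactly when the call is. There
are $\|S\|$ old calls, and a priori some of them may lie in new visits. There
are $|S|+1$ old slots, since each arrow has exactly one positive side.

\begin{proof}[of Lemma~\ref{l:digits}, Reading the digits]
Let $S$ be separated and valid for $t$, with variables $X_1,\dots,X_m$, and let
$h:=|S|+1$. A block has finitely many slots, and each slot determines the block
of its visits. So, up to renaming, only finitely many blocks occur at depth at
most $h$ in explorations of $t$. Let $c\ge1$ bound their numbers of calls, and
let $\kappa:=hc+1$.

Let $\sigma(X_i)$ consist of $\kappa^i$ occurrences of $\zero\lto\zero$. By
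validity and Lemma~\ref{l:ground}, $S\sigma$ is the typing of an exploration
without tokens. Call an old slot an \emph{$i$-slot}, and an old name an
\emph{$i$-name}, if its multi type in $S$ is $[X_i]$. Since $S$ is separated,
the new visits are exactly the visits of the $i$-slots, and each $i$-slot has
$\kappa^i$ of them. Likewise, the new calls are exactly the calls headed by
$i$-names, and each $i$-name heads $\kappa^i$ of them.

\emph{Blocks are small.} New slots have type $\zero$ and hence no visits. So
each step along a branch of the tree goes through a different old slot. The tree
therefore has height at most $h$, and every block in it has at most $c$ calls.

\emph{The $i$-slots hold relays.} An $i$-slot has $\kappa^i>\|S\|$ visits, so one
of them contains no old call. The parameter and the results of that visit are
new. The heads of its calls are $j$-names, for various $j$, and hence old. These
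heads are therefore free in the value of the slot. So that value is a relay, and
all its targets are $j$-names. All visits of the slot have these same heads. It
follows that every new visit contains only new calls, and so is a leaf.

\emph{Counting.} Let $x$ be a $j$-name. Let $e_0$ be the number of calls headed
by $x$ in the root block and in the old visits. For $i\ge1$, let $e_i$ be the
total multiplicity of $x$ as a target of the $i$-slots. There are at most $h$
blocks of the first kind and at most $h$ old slots, so $e_i\le hc<\kappa$ for all
$i\ge0$. Counting the calls headed by $x$ gives
\[
  \kappa^j=e_0+e_1\kappa+\dots+e_m\kappa^m .
\]
By uniqueness of the expansion in base $\kappa$, we get $e_j=1$ and $e_i=0$ for
$i\ne j$. In particular $e_0=0$, so every new call lies in a new visit.

Now delete the new visits and put one token $X_i$ on each $i$-slot. This deletes
exactly the new parts. Each $j$-name receives exactly one token, which is $X_j$,
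and no other name receives any. The resulting exploration has typing $S$. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{l:gain}, Gaining a rank]
In the given exploration, a new slot carries exactly one token and has no
visits. A new name receives exactly one token and heads no call. Old slots carry
no tokens and old names receive none. There are $r\cdot\#^+S$ new visits and
$r\cdot\#^-S+\|S\|$ calls in total.

Call a slot \emph{active} if it has a new visit. It then has at least
$r=\|S\|+2$ new visits. At least two of them are \emph{clean}, meaning that they
contain no old call. All slots of a clean visit are new, so it is a leaf.

\emph{The inequality.} Take a clean visit, with parameter $y$ and type
$[Y]\lto[Z]$. The name $y$ receives $Y$ from a slot in whose value $y$ is free.
As the visit is a leaf, this is one of its own slots. It is not the main slot,
which carries $Z$. So the visit contains a call. All visits of a slot have the
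same number of calls, hence every new visit contains a call. Therefore
$r\cdot\#^+S\le r\cdot\#^-S+\|S\|$. Since $\|S\|<r$, we get $\#^+S\le\#^-S$.

Assume from now on that $\#^+S=\#^-S$.

\emph{Active slots gain a rank.} If a new visit had two or more calls, so would
at least $r$ new visits. There would then be at least $r\cdot\#^+S+r$ calls,
which is too many. So the value $v$ of an active slot satisfies
\[
  \nf(vy)=v_0\es a{xv_1},
\]
and $x\ne y$ because new names head no calls.

Consider a clean visit of this slot, of type $[Y]\lto[Z]$. Both of its slots
carry a token, so $v_0$ and $v_1$ are relays. We saw that $y$ receives $Y$ from
$v_1$. The new name $a$ also receives a token, which must come from $v_0$, the
only slot in its scope. Thus $y$ is a target of $v_1$ and $a$ is a target of
$v_0$.

There are no further targets. Another occurrence of $y$ or $a$ among the targets
of $v_0$ or $v_1$ would give that name a second token. Any other target would be
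free in $v$, and would receive a token from each of two clean visits. But no
name receives two tokens.

It follows that $v_1\approx_\ell y$ and $v_0\approx_\ell a$. This is trivial for
$\ell=0$. For $\ell\ge1$, the exploration has rank $\ell$, so each of $v_0$ and
$v_1$ is related by $\approx_\ell$ to some variable, which can only be its
target. Hence $v\approx_{\ell+1}x$.

\emph{New visits match new calls.} In every new visit of the slot, the main slot
$v_0$ carries a token, which $a$ receives. So $a$ is new, the call is new, and
the visit is clean. If the visit has type $[Y_{X,i}]\lto[Z_{X,i}]$, then $v_1$
carries $Y_{X,i}$, so the call has the same type as the visit. There are as many
new calls as new visits, so every new call arises in this way.

Now delete the new visits, and put on each active slot the variables that are
elements of its multi type in $S$. This deletes exactly the new parts and gives
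an exploration of rank $\ell+1$. The number of tokens $X$ on a slot equals the
number of its deleted visits of type $[Y_{X,1}]\lto[Z_{X,1}]$. So the number of
tokens $X$ received by a name equals the number of deleted calls of that type
that it headed. This is the multiplicity of $X$ in the multi type of that name
in $S$. Hence the typing is $S$. \qed
\end{proof}

\begin{proof}[of Prop.~\ref{prop:rank}, Infinite rank]
If $S$ is valid for $t$, then $\widehat S$ is valid and separated.
Lemmas~\ref{l:digits} and~\ref{l:gain} then give $\#^+S\le\#^-S$. The
substitution $X\mapsto[[X]\lto\zero]$ preserves validity and exchanges $\#^+$
and $\#^-$. So $\#^+S=\#^-S$ for every valid $S$.

By Lemma~\ref{l:gain}, if all valid separated typings have explorations of rank
$\ell$, then all valid typings have explorations of rank $\ell+1$.
Lemma~\ref{l:digits} starts the induction. So a valid $S$ has explorations of
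every finite rank.

An exploration with typing $S$ has at most $|S|$ visits, and its tokens are the
positive occurrences of variables in $S$. Up to renaming and to the order of
visits, $t$ therefore has only finitely many explorations with typing $S$. One
of them has rank $\ell$ for infinitely many $\ell$, and hence for all $\ell$.
\qed
\end{proof}

\begin{proof}[of Thm.~\ref{thm:complete}, Completeness]
First, in any exploration, a slot holding a copy of $x$ has a typing of the form
$x:M\vdash M$. This is shown by induction on the height of the tree below the
slot. Its tokens $A$ contribute $x:A\vdash A$. In a visit $v_0\es a{xv_1}$, the
two slots hold copies of $a$ and $y$, so they have typings $a:N\vdash N$ and
$y:N'\vdash N'$. The visit then contributes $x:[N'\lto N]\vdash[N'\lto N]$.

By Prop.~\ref{prop:rank}, $S$ is the typing of an exploration of $t$ of infinite
rank. Its height is at most $|S|\le k$. We build $\pi\der\Unf_k(t):S$ by
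induction on such an exploration, assuming only that its height is at most $k$.
For each slot we give $\pi_j\der\Vnf_k(v_j):S_j$ with $|\pi_j|\le\|S_j\|$.
\begin{itemize}
\item If $v_j$ is a copy of $x$, then $\Vnf_k(v_j)=x$. By the first paragraph,
  an axiom derives $S_j$.
\item Otherwise $v_j=\lambda y.s$ carries no tokens. Its visits are explorations
  of $s$, because $\nf(v_jy)=\nf(s)$, and there are none if $k=0$. Apply the
  induction hypothesis to each of them, with $k-1$, and conclude by rule
  $\lambda$.
\end{itemize}
Assembling the $\pi_j$ adds one rule $@$ and one rule $\mathsf{es}$ for each
call. So $|\pi|\le n+\sum_j\|S_j\|=\|S\|$, and the two rules occur equally often.

Now let $t$ be reduced. We claim that no abstraction in a slot of $\nf(t)$ is a
copy, by induction on the definition of reduced terms. Suppose that a slot
$\lambda y.s$ is a copy of $x$. Then $\nf(s)=v_0\es a{xv_1}$, where $x\neq y$
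and $v_0$ and $v_1$ are copies of $a$ and $y$. By the induction hypothesis for
$s$ they are variables, so $\nf(s)=a\es a{xy}$. This is excluded.

The construction above can therefore be carried out for $t$ itself. Slots
holding copies already hold variables, and the bodies of the other slots are
reduced. Since $\steps(t)=0$, Prop.~\ref{prop:dec} assembles the $\pi_j$ into a
derivation for $t$ of size $n+\sum_j|\pi_j|$. \qed
\end{proof}

\subsection{Proofs of Sect.~\ref{sect:exact}}

\begin{proof}[of Thm.~\ref{thm:weights}, Weights are exact]
Point 1 follows from Thm.~\ref{thm:correct}, since
$w_t(S)\le w_{t'}(S)\le|\pi|$. For point 2, write $S=S'\sigma$ with $S'$ valid
for $t$ and $\|S'\|=w_t(S)$. We have $|S'|\le|S|\le k$. So
Thm.~\ref{thm:complete} gives a derivation of $S'$ of size at most $w_t(S)$ for
$\Unf_k(t)$, and also for $t$ if $t$ is reduced. Apply $\sigma$ to it. The size
is exactly $w_t(S)$, by point 1 and Lemma~\ref{l:unfold}. \qed
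\end{proof}

\begin{proof}[of Thm.~\ref{thm:main}, Exact semantic bounds]
A derivation $\pi$ for $t'u'$ ends with a rule $@$, whose premises are
$\pi_1\der t':S$ and $\pi_2\der u':T$. Its typing is $S\cdot T$. By point 1 of
Thm.~\ref{thm:weights}, $S$ and $T$ are valid for $t$ and $u$, and
\[
  |\pi|=1+|\pi_1|+|\pi_2|\ge1+w_t(S)+w_u(T)\ge\mu,
  \qquad \|S\cdot T\|\ge\nu.
\]
Point 1 now follows from Prop.~\ref{prop:min}.

If there is no composable pair of valid typings, then $\mu=\nu=\infty$ and
points 2 and 3 follow from point 1. Otherwise, let $(S,T)$ be any such pair and
let $k\ge|S|,|T|$. By point 2 of Thm.~\ref{thm:weights}, the term
$\Unf_k(t)\Unf_k(u)$ has a derivation of $S\cdot T$ of size
$1+w_t(S)+w_u(T)$. So does $tu$, if $t$ and $u$ are reduced. Apply this to a
pair attaining $\mu$ and to a pair attaining $\nu$, and use
Prop.~\ref{prop:min}. Together with point 1 and Lemma~\ref{l:unfold}, this
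proves points 2 and 3.

For strong evaluation, restrict both arguments to shrinking composites and use
the second half of Prop.~\ref{prop:min}.

Finally, $\size(t'u')$ depends only on $\sem{t'u'}$. By point 2 it is therefore
equal to $\nu$ for all $t'\simeq t$ and $u'\simeq u$. Subtracting it from the
least cost $\mu$ gives the last claim. \qed
\end{proof}

\begin{proof}[of Cor.~\ref{cor:optimal}, Reduced terms are optimal]
Take any derivation for $H\plug{t'}$. By Thm.~\ref{thm:weights}, each
subderivation for the term in the hole can be replaced by a derivation for $t$
with the same typing and no greater size. The final typing is unchanged, and
Prop.~\ref{prop:min} concludes. \qed
\end{proof}

\subsection{Proofs of Sect.~\ref{sect:limits}}

\begin{proof}[of Prop.~\ref{prop:sharp}, Sharpness]
Point 1 holds because $\lambda y.xy$ is a copy of $x$. In the other two points
all terms are reduced, so their valid typings are their derivable ones. Every
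typing of $t$ that fits the left premise of rule $@$ is of the form
$\vdash[M\lto N]$ with
\[
  M=[R\lto[Q\lto N]],\qquad \vdash K:R,\qquad \vdash I:Q .
\]
Every element of $R$ has left-hand side $\zero$.

\emph{Point 2.} We have $\vdash I:M$ if and only if $R=[Q\lto N]$. We have
$\vdash u_2:M$ if and only if $Q=\zero$ and $R=[P\lto N]$ with $\vdash I:P$.
Given the form of $R$, both conditions say that $Q=\zero$ and
$R=[\zero\lto N]$.

\emph{Point 3.} The type of an abstraction has no variable as an element. So a
derivable type of $u_2$ or $u_3$ that has an instance of the shape
$[R\lto[Q\lto N]]$ has this shape itself. For both terms, the derivable types of
this shape are the types $[[P\lto N]\lto[\zero\lto N]]$ with $\vdash I:P$. This
proves the first claim.

By Thm.~\ref{thm:main}, the least cost over all equivalent terms is $4$ in both
cases. The terms $t$ and $u_2$ are pure. The pure term
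$\lambda x.(\lambda a.\lambda y.a)(xI)$ is equivalent to $u_3$ and gives
cost $5$. It remains to exclude pure $t'\simeq t$ and $u'\simeq u_3$ with
$\cost(t'u')=4$.

Take a derivation of size $4$ for $t'u'$. Every derivation for $t$ with a
non-empty type has size at least $2$. By Thm.~\ref{thm:weights}, the same holds
for $t'$. So $u'$ has a derivation of size at most $1$, whose type $M$ is not
empty. Since $\size(u')=\size(u_3)=0$, the block $\nf(u')$ is a pure value
equivalent to $u_3$. It is not a variable, because all typings of $u_3$ have an
empty context. So $\nf(u')=\lambda x.s$, and rule $\lambda$ gives
$s\simeq s_3:=(\lambda y.a)\es a{xI}$.

By Prop.~\ref{prop:dec}, $s$ has a derivation of size at most $1$. Hence
$\cost(s)\le1=\size(s_3)=\size(s)$. The evaluation of the pure term $s$ is thus a
single call step, so $s=zv$ for a variable $z$ and a value $v$. Then $s$ can be
given any type. But $s_3$ cannot be given the type
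$[[\zero\lto\zero]\lto\zero]$, since $y$ is unused. This contradicts
$s\simeq s_3$. \qed
\end{proof}

\begin{proof}[of Prop.~\ref{prop:pure}, Pure terms]
Replacing every subterm $s\es x{s'}$ by $(\lambda x.s)s'$ preserves denotations,
and turns each rule $\mathsf{es}$ into a rule $\lambda$ and a rule $@$. This
settles the case $\mu(\sem t,\sem u)=\infty$. Otherwise, apply the replacement
to $\Unf_k(t)$ and $\Unf_k(u)$, for large $k$. The two derivations used in the
proof of Thm.~\ref{thm:main} have $\mu(\sem t,\sem u)-1$ rules $@$ in total and,
by Thm.~\ref{thm:complete}, as many rules $\mathsf{es}$. So $t'u'$ has a
derivation of size $2\mu(\sem t,\sem u)-1$, and Prop.~\ref{prop:min} concludes.
\qed
\end{proof}

\begin{proof}[of Prop.~\ref{prop:noninj}, Non-injectivity]
We use Lemma~\ref{l:ground}. In an exploration of $WW$ or $W'W'$ without tokens,
the slots holding $\bot$ have no visits and every call has head $x$. So every
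visit has type $\zero\lto\zero$. A call whose slot has $m$ visits has type
$L_m:=M_m\lto\zero$, where $M_m$ consists of $m$ occurrences of
$\zero\lto\zero$. Each block has two calls, so the typing is of the form
\[
  x:[L_{m_1},\dots,L_{m_n}]\vdash\zero
  \qquad\text{with}\qquad n=2(1+m_1+\dots+m_n).
\]
Conversely, both terms have every typing of this form. Let $m_1,\dots,m_j$ be
the non-zero entries. Visit the slot of the call with result $a$ in the root
block $m_1$ times. In one of these visits, visit the corresponding slot $m_2$
times, and so on. This creates $1+\sum_im_i$ blocks and hence $n$ calls, of
which $n-j$ have no visits. So $WW\simeq W'W'$.

Finally, $F$ can be given the type $[\zero\lto\zero]$, whereas the only type of
$\bot$ is $\zero$. \qed
\end{proof}

\end{document}
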